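# Luttinger liquid with inhomogeneity of arbitrary strength: Exact low-bias correlator of the tunnel conductance

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the low-bias statistics of the local tunnel conductance $G(x,V)$ of a Luttinger liquid with spatially random parameters. The disorder is bounded and has a finite range, but it need not be weak. We prove that at zero temperature $G\propto A(x)V^{\kappa}[1+X(x,V)]$. The exponent $\kappa$ is non-random, the amplitude $A$ is random and independent of the bias, and $X\sim\sqrt V$ is an explicit linear functional of the disorder, up to an error of order $V^{1-\epsilon}$. We then obtain the correlator of $G$ at two points and two biases, with a controlled remainder. It differs from the result of Gramada and Raikh even for weak disorder. At distances of the order of the plasmon wavelength it scales as $V\ln(1/V)$ instead of $V$, and the oscillations of its leading term decay as $x^{-1-\kappa}$ instead of $x^{-1-2\kappa}$. At zero bias a correlation proportional to $(\ln x)/x$ survives.

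## I. Introduction

An electron that tunnels into a Luttinger liquid excites many soft plasmons, and this suppresses the differential conductance as $G\propto V^\kappa$. A smooth random variation of the electron concentration scatters these plasmons and localizes them over a length $l_\omega\propto\omega^{-2}$. Gramada and Raikh [1] studied the resulting fluctuations of $G$ to lowest order in the disorder. They found $\delta G/G\propto\sqrt V$ and a normalized correlator proportional to $VR_{2\kappa+1}(2Vx/s)$. Here $\hbar=e=1$, $s$ is the plasmon velocity, and

$$R_\alpha(q)=\alpha\int_0^1dw\,(1-w)^{\alpha-1}\cos wq .\tag{1}$$

Their calculation leaves three questions open.

i) What happens when the disorder is strong? The conductance is a nonlinear functional of the local plasmon spectrum, and localization breaks this spectrum into discrete lines.

ii) What is the joint law of the fluctuations at different biases? Reference [1] gives only the characteristic period.

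iii) Is it enough to keep the correlations between plasmons of nearly equal frequency, as was done there?

Later work on this model has addressed heat transport and plasmon decay at weak disorder [2,3]. For the analogous Josephson chain, Basko and Hekking [4] studied the statistics of the impedance, and Svetogorov and Basko [5] those of the phase-slip action, also at weak disorder. The change in the tunnel density of states caused by non-random inhomogeneities was studied in Refs. [6,7]. For the classical wave equation, the effective parameters and the Gaussian corrections to them are known at any disorder strength [8,9]. Homogenization has also been established over long but limited times [10]. These results do not determine $G$ at zero temperature, which involves all times, including those at which the plasmons are localized.

We answer the three questions without expanding in the disorder. We prove that

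$$G(x,V)=G_0(V)\,A(x)\,[1+X(x,V)],\tag{2}$$

where $G_0$ is the conductance of an effective uniform liquid and $X$ is given by Eq. (24). Our main result is the correlator (33). At equal biases and fixed $2Vx/s$, its leading term is

$$\frac{\overline{\delta G(0)\,\delta G(x)}}{\overline G^{\,2}}\simeq\kappa(\kappa+2)\,\frac{D}{x}\,R_\kappa\!\left(\frac{2Vx}{s}\right)\ln\frac{x}{x_0},\tag{3}$$

where $\delta G=G-\overline G$, the length $D$ measures the disorder, and $x_0$ is a length independent of $x$ and $V$. The answer to question iii) is negative, and we identify the two contributions missing from Ref. [1].

Section II contains the estimates for plasmon reflection. Section III treats the conductance of a given sample. The correlator is derived in Section IV, and Section V states the conclusions and their limits.

## II. Reflection amplitude of a plasmon

### A. Model

We consider an infinite liquid with the Hamiltonian

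$$H=\frac1{2\pi}\int dx\left[\frac{(\partial_x\theta)^2}{\ell(x)}+\frac{(\partial_x\phi)^2}{c(x)}\right],\qquad[\phi(x),\partial_y\theta(y)]=i\pi\delta(x-y).\tag{4}$$

The model of Ref. [1] is the case $1/\ell=v_F(x)$, $1/c=v_F(x)+V_0/\pi$. Here $V_0$ is the interaction strength, and $v_F$ is proportional to the concentration.

The disorder is generated by a stationary noise that is independent in disjoint intervals, such as white noise or Poisson impurities. The coefficients $c(x)$, $\ell(x)$ and a local tunneling prefactor $\mathcal T(x)$ are fixed functions of the noise within a distance $R_c$ of $x$. They lie between two positive constants, whose ratio is arbitrary. With a bar denoting the disorder average, define

$$K=\sqrt{\bar c/\bar\ell},\qquad s=\frac1{\sqrt{\bar c\,\bar\ell}},\qquad\gamma=1+\kappa=\frac{K^{-1}+K}2,\qquad\lambda=\frac{K^{-1}-K}2,\tag{5}$$

$$\xi=\frac12\Big(\frac c{\bar c}-\frac\ell{\bar\ell}\Big),\qquad\zeta=\frac12\Big(\frac c{\bar c}+\frac\ell{\bar\ell}\Big)-1,\qquad D=\int dy\,\overline{\xi(0)\xi(y)} .\tag{6}$$

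Both $\xi$ and $\zeta$ have zero mean, and $\lambda^2=\kappa(\kappa+2)$. We assume $K\ne1$, so that $\kappa>0$, and $D>0$. In the derivations we set $s=R_c=1$.

We write $\|Z\|=(\overline{|Z|^p})^{1/p}$. Unless stated otherwise, each estimate holds for every $2\le p<\infty$ and every small $\epsilon>0$, so products can be bounded by Hölder's inequality. The constants implied by $\lesssim$ and $O(\cdot)$ depend only on $p$, $\epsilon$ and the model. For random quantities, $O(\cdot)$ refers to $\|\cdot\|$.

At a complex frequency $z$ with $\eta=\operatorname{Im}z>0$, the equations of motion are those of a transmission line:

$$U'=iz\ell I,\qquad I'=izcU .\tag{7}$$

Let $Y_\pm=\pm I/U$ at the tunneling point, for the solutions that decay at $\pm\infty$. The Wronskian formula gives the local response functions of $\phi$ and $\theta$. They equal $i\pi/z$ times $Y_+Y_-/(Y_++Y_-)$ and $1/(Y_++Y_-)$, respectively. The electron operator is proportional to $e^{i(\theta\pm\phi)}$. The mixed correlators cancel at coinciding points, because $\langle Q(t)P\rangle+\langle P(t)Q\rangle=0$ for each oscillator. The mode sum of Ref. [1] therefore takes the form familiar from dynamical Coulomb blockade [11]:

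$$\int_0^\infty dV\,G(V)e^{-iVt}=\mathcal Te^{-W(t)},\qquad W(t)=\int_0^\infty\frac{J(d\omega)}\omega\,e^{-a\omega}\,(1-e^{-i\omega t}).\tag{8}$$

Here $a>0$ is the usual cutoff. The measure $J(d\omega)=\operatorname{Re}F(\omega+i0)\,d\omega$ is positive and may be singular. The function $F=(1+Y_+Y_-)/(Y_++Y_-)$ is analytic and has a positive real part for $\eta>0$. For the infinite liquid, Eq. (8) is the definition of $G$.

In terms of the reflection amplitudes $r_\pm=(Y_\pm-K)/(Y_\pm+K)$, we have exactly

$$\delta F\equiv F-\gamma=-\lambda(r_++r_-)+\mathcal Q,\qquad\mathcal Q=\frac{r_+r_-\,[2\gamma-\lambda(r_++r_-)]}{1-r_+r_-}.\tag{9}$$

### B. Size of the reflection

Place the tunneling point at $x=0$. It suffices to study $r=r_+$, since $r_-$ is its mirror image. With $f=U+I/K$, Eq. (7) gives the standard Riccati description of a layered medium [8]:

$$r'=iz\,[\xi(1+r^2)-2(1+\zeta)r],\qquad f'=iz\,(1+\zeta-\xi r)f .\tag{10}$$

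The energy flux $\mathcal P=\operatorname{Re}U^*I=K|f|^2(1-|r|^2)/4$ obeys $\mathcal P'=-\eta(c|U|^2+\ell|I|^2)$. Hence $|r|<1$, and $\mathcal P'\le-2b\eta\mathcal P$ for a constant $0<b\le1$. Since $|f'|\lesssim|zf|$, integration of $\mathcal P'$ to infinity also gives $\mathcal P\gtrsim|f|^2\eta/|z|$. Writing $\Theta=|z|/\eta$, we obtain for every sample

$$1-|r|\gtrsim\Theta^{-1},\qquad|F|\lesssim\Theta,\qquad|f(y)/f(0)|^2\lesssim\Theta e^{-2b\eta y}\quad(y\ge0).\tag{11}$$

The first of Eqs. (10) integrates to

$$r(0)=r_1-iz\int_0^\infty dy\,e^{2izy}(\xi r^2-2\zeta r),\qquad r_1=-iz\int_0^\infty dy\,e^{2izy}\xi .\tag{12}$$

On each interval $[n,n+1]$, replace $r(y)$ by $r(n+3)$. Since $|r'|\lesssim|z|$, the total error is $O(|z|^2/\eta)$. The value $r(n+3)$ depends only on the noise to the right of $n+2$, while $\xi$ and $\zeta$ on $[n,n+1]$ depend only on the noise in $[n-1,n+2]$. The terms with a given $n$ modulo 3, taken from right to left, are therefore martingale differences.

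For such differences Burkholder's inequality [12] gives $\|\sum d_n\|^2\lesssim\sum\|d_n\|^2$. Thus

$$\|r_1\|\lesssim(\Theta|z|)^{1/2},\qquad\|r-r_1\|\lesssim(\Theta|z|)^{1/2}\|r\|+\Theta|z| .$$

Using $|r|<1$ first, and then substituting the result back, we find

$$\|r\|\lesssim(\Theta|z|)^{1/2},\qquad\|r-r_1\|\lesssim\Theta|z| .\tag{13}$$

The small parameter here is $|z|^2/\eta$, whatever the strength of the disorder.

The part of $\delta F$ that is linear in $\xi$ is $F_1=i\lambda z\int dy\,\xi(y)e^{2iz|y|}$. In the whole upper half-plane,

$$\|F_1\|\lesssim(\Theta|z|)^{1/2},\qquad\|\delta F-F_1\|\lesssim(1+|z|^{-\epsilon})\,\Theta|z| .\tag{14}$$

The first bound is the one for $r_1$. For the second there are three cases.

1. If $|z|\ge1/2$, it follows from $|F|,|F_1|\lesssim\Theta$.

2. Let $|z|<1$ and $\Theta|z|\le2|z|^\epsilon$. Then $|\mathcal Q|\lesssim|r_+r_-|$ unless $|r_+|>1/2$. By Eq. (13) the probability of this exception is smaller than any power of $|z|$, and $|\mathcal Q|\lesssim\Theta$ always. The bound follows, even without the factor $|z|^{-\epsilon}$.

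3. Let $|z|<1/2$ and $\eta<\eta_0=|z|^{2-\epsilon}$. Case 2 gives $\|F(z_0)\|\lesssim1$ at $z_0=\operatorname{Re}z+i\eta_0$. Since $\operatorname{Re}F>0$, the Schwarz–Pick lemma gives $|F(z)|\le(\eta_0/\eta)|F(z_0)|$. Thus $F$, $\gamma$ and $F_1$ are all $O(\eta_0/\eta)$, as required.

### C. Response to a local change of the disorder

Call the noise in $[n,n+1]$ cell $n$. Let $\tilde Z$ be the value of a quantity $Z$ after this cell is replaced by an independent copy, and put $\Delta_nZ=Z-\tilde Z$. The coefficients change only on $[n-1,n+2]$. If $y_n$ is the distance from this interval to the origin, then

$$|\Delta_nF|\lesssim\Theta^3|z|\,e^{-b\eta y_n},\qquad\|\Delta_n(F-F_1)\|\lesssim\Theta^4|z|^{3/2}e^{-b\eta y_n}.\tag{15}$$

To prove this, suppose the interval meets the positive half-line; otherwise $r_+$ is unchanged. To the right of the interval $\Delta_nr=0$. Equation (12), written at the point $y_n$, then gives

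$$|\Delta_nr(y_n)|\lesssim|z|,\qquad\|\Delta_n(r-r_1)(y_n)\|\lesssim|z|(\Theta|z|)^{1/2}.$$

On $[0,y_n]$ the two samples coincide, so $\Delta_nr_1(0)=\Delta_nr_1(y_n)e^{2izy_n}$. Subtracting their Riccati equations yields

$$\Delta_nr(0)=\Delta_nr(y_n)\,e^{2izy_n+\chi},\qquad\chi=iz\int_0^{y_n}dy\,[2\zeta-\xi(r+\tilde r)] .$$

By Eq. (10), the exponential equals $f(y_n)\tilde f(y_n)/[f(0)\tilde f(0)]$. By Eq. (11), its modulus is $\lesssim\Theta e^{-2b\eta y_n}$. We also have

$$|e^\chi-1|\le|\chi|\max(1,|e^\chi|),\qquad\|\chi\|\lesssim|z|y_n^{1/2}+|z|y_n(\Theta|z|)^{1/2}.$$

Consequently $|\Delta_nr(0)|\lesssim\Theta|z|e^{-b\eta y_n}$ and $\|\Delta_n(r-r_1)(0)\|\lesssim\Theta^{5/2}|z|^{3/2}e^{-b\eta y_n}$. In the convex region allowed by Eq. (11), the gradient of $\mathcal Q$ is $\lesssim\Theta^2(|r_+|+|r_-|)$. Equations (9) and (13) now give Eq. (15).

## III. Tunnel conductance of a given sample

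### A. Separation of the amplitude

For $\operatorname{Re}\tau>0$ define

$$u(\tau)=\frac12\int\frac{dz}z\,\delta F(z)e^{-z\tau}+\frac12\left[\int\frac{dz}z\,\delta F(z)e^{-z\tau^*}\right]^*.\tag{16}$$

The integrals run from the origin along a ray with $0<\arg z<\pi/2-|\arg\tau|$. By Eqs. (11) and (14), they converge almost surely and do not depend on the ray. Rotating the ray to the real axis gives

$$u(\tau)-u(\tau')=\int_0^\infty[J(d\omega)-\gamma\,d\omega]\,\frac{e^{-\omega\tau}-e^{-\omega\tau'}}\omega .$$

Here and below, such deformations are made for $F(z+i\eta')$, and then $\eta'\to0$.

Thus $W=\gamma\ln(\tau/a)+u(a)-u(\tau)$ at $\tau=a+it$. Inverting the Laplace transform (8) gives Eq. (2) with

$$G_0=\frac{a^\gamma V^\kappa e^{-aV}}{\Gamma(\gamma)},\qquad A=\mathcal Te^{-u(a)},\qquad X=\frac{\Gamma(\gamma)}{V^\kappa}\int_{\operatorname{Re}\tau=1/V}\frac{d\tau}{2\pi i}\,\frac{e^{V\tau}}{\tau^\gamma}\,\big[e^{u(\tau)}-1\big].\tag{17}$$

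We take $V\le\min(1,1/a)$. The estimates below show that the last integral converges absolutely. This justifies the inversion and shows that $G$ is almost surely a continuous function of $V$, even when $J$ consists of discrete lines.

For $T\ge\sigma\ge1$, choose $\arg z=\sigma/4T$. Then $|e^{-z(\sigma\pm it)}|\le e^{-|z|\sigma/2}$ for $|t|\le T$, and Eq. (14) gives

$$\Big\|\sup_{|t|\le T}|u(\sigma+it)|\Big\|\lesssim\frac{\sqrt T}\sigma+\sigma^\epsilon\frac T{\sigma^2}.\tag{18}$$

For $\sigma\ge a$ and $|t|\le\sigma$ we also have

$$|u(\sigma+it)|\le\Lambda\equiv\int_{\arg z=1/4}\frac{|dz|}{|z|}\,|\delta F|\,e^{-a|z|/2}.$$

The part $|z|>\rho$ of this integral is at most $C\ln(1/\rho)+C$ in every sample. The part $|z|<\rho$ exceeds unity with probability $\lesssim\rho^{p/2}$ for every $p$. Hence $\Lambda$ has all exponential moments, and $A$ has all moments.

### B. Times beyond the localization time

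Equation (18) becomes useless at $T\sim\sigma^2$, the localization time of plasmons with frequency $1/\sigma$. Longer times are controlled by the positivity of $J$.

Consider the contribution of one frequency band, $w_\sigma(t)=u(\sigma+it)-u(2\sigma+it)$. It equals $g_\sigma-g^0_\sigma$, where

$$g_\sigma(t)=\int_0^\infty J(d\omega)\,\psi(\omega)e^{-i\omega t},\qquad\psi(z)=\frac{e^{-\sigma z}-e^{-2\sigma z}}z,\qquad g_\sigma^0(t)=\gamma\ln\frac{2\sigma+it}{\sigma+it}.$$

We claim that for all $T\ge\sigma\ge1$

$$\Big\|\frac1T\int_{-T}^Tdt\,|w_\sigma(t)|^2\Big\|\lesssim\sigma^{-1+\epsilon}.\tag{19}$$

For $T\le\sigma^2$, deform the contours in the expression for $w_\sigma$ to the path $0\to i/T\to i/T+\infty$. On this path $|\psi|\le\sigma e^{-\sigma\operatorname{Re}z}$. The vertical segment contributes $O(\sigma T^{-3/2})=O(\sigma^{-1/2})$ to $w_\sigma$, uniformly in $|t|\le T$. By Plancherel's theorem and Eq. (14), the horizontal part contributes to Eq. (19) at most a constant times

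$$\frac{\sigma^2}T\int_0^\infty d\omega\,e^{-2\sigma\omega}\,\big\||\delta F(\omega+i/T)|^2\big\|\lesssim\frac1\sigma+\sigma^\epsilon\frac T{\sigma^3}.$$

This proves the claim for $T\le\sigma^2$.

For $T>T_0=\sigma^2$ we use Wiener's majorant argument [13]. The function $|g_\sigma|^2$ is the Fourier transform of a positive measure, and the triangular window has a non-negative Fourier transform. Therefore, for any $t_0$,

$$\int dt\,\Big(1-\frac{|t-t_0|}{T_0}\Big)_+|g_\sigma|^2\le\int dt\,\Big(1-\frac{|t|}{T_0}\Big)_+|g_\sigma|^2 .$$

So the mean of $|g_\sigma|^2$ over $[-T,T]$ is at most a constant times its mean over $[-T_0,T_0]$. Since $\int|g^0_\sigma|^2dt\lesssim\sigma$, Eq. (19) follows from its case $T=T_0$.

We now combine the bands. Put $\sigma_j=2^j/V$, $w_j=w_{\sigma_j}$ and $u=u(\sigma_0+it)$. We have $\operatorname{Re}g^0_\sigma\ge0$, $|g^0_\sigma|\le\gamma\ln2$, and $|g_\sigma(t)|\le g_\sigma(0)=\gamma\ln2+w_\sigma(0)$. The sum of the $w_j(0)$ telescopes, so

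$$\operatorname{Re}\sum_{j'<j}w_{j'}(t)\le j\gamma\ln2+2\Lambda,\qquad\Big|\sum_{j'<j}w_{j'}(t)\Big|\le2j\gamma\ln2+2\Lambda .\tag{20}$$

In particular, $|e^u|\le2^{k\gamma}e^{3\Lambda}$ and $|u|\le2k\gamma\ln2+3\Lambda$ for $|t|\le\sigma_k$.

Fix $k$, let $l=\lceil2k/3\rceil$, and write $u=\sum_{j<l}w_j+u(\sigma_l+it)$. Let $v$ be the supremum of the modulus of the last term over $|t|\le\sigma_k$. Equation (18) gives $\|v\|^2\lesssim V2^{-k/3}$. The event $v>1$ thus has a probability smaller than any power of $V2^{-k}$, and by Eq. (20) its contribution below is negligible. For $v\le1$,

$$|e^u-1-u|\lesssim e^{2\Lambda}\Big[v^2+\sum_{j<l}2^{j\gamma}(j+1)^4|w_j|^2\Big].\tag{21}$$

Indeed, if $|w_j|\le(j+1)^{-2}$ for all $j<l$, then $|u|\le3$. The left side is then $\lesssim|u|^2$, and the Cauchy–Schwarz inequality applies. Otherwise, take the largest $j<l$ for which $|w_j|>(j+1)^{-2}$. The later terms of $u$ add up to at most 3 in modulus, so Eq. (20) bounds the left side by a constant times $2^{j\gamma}e^{2\Lambda}$. The $j$th term on the right is at least this large.

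Average Eq. (21) over $|t|\le\sigma_k$ and apply Eq. (19) with $\epsilon<\kappa/8$. The norm of the average is

$$\lesssim V^{1-\epsilon}\sum_{j\le l}(j+1)^42^{j(\kappa+\epsilon)}\lesssim V^{1-\epsilon}2^{3k\kappa/4}.$$

The shell $\sigma_{k-1}<|t|\le\sigma_k$ (the whole interval for $k=0$) enters Eq. (17) with a total weight $\lesssim2^{-k\kappa}$. Hence

$$\Big\|V^{-\kappa}\int_{\text{shell }k}dt\,|\tau|^{-\gamma}\,|e^u-1-u|\Big\|\lesssim V^{1-\epsilon}\,2^{-k\kappa/4}.\tag{22}$$

This is summable for every $\kappa>0$. Since $|u|$ grows at most logarithmically in $t$, the integral (17) converges absolutely.

### C. The fluctuating part

The term of $X$ that is linear in $u$ equals

$$X_L=\operatorname{Re}\int\frac{dz}z\,\delta F(z)\Big(1-\frac zV\Big)^\kappa,\tag{23}$$

where the path is the upper semicircle from $0$ to $V$. Contours of this kind go back to Pleijel [14].

To verify Eq. (23), replace $u(\tau)$ by $u(\tau)-u(\tau+\sigma)$. The $\tau$ integral then gives

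$$\int_0^V[J(d\omega)-\gamma\,d\omega]\,\frac{1-e^{-\sigma\omega}}\omega\Big(1-\frac\omega V\Big)^\kappa .$$

Deform this to the semicircle and let $\sigma\to\infty$. Dominated convergence applies on both sides, by Eqs. (14) and (20).

On the semicircle $z=Ve^{i\vartheta}\cos\vartheta$, and $|1-z/V|=\sin\vartheta=1/\Theta$. Equation (14) gives

$$\|X_L-X_1\|\lesssim V^{1-\epsilon}\int_0^{\pi/2}d\vartheta\,\cos^{-\epsilon}\vartheta\,\sin^{\kappa-1}\vartheta ,$$

where $X_1$ is Eq. (23) with $F_1$ in place of $\delta F$. Evaluating $X_1$, adding Eq. (22) and restoring $s$, we arrive at our first result:

$$\boxed{\begin{gathered}X(x,V)=X_1+O(V^{1-\epsilon}),\\ X_1=-\frac{\lambda V}s\int dy\,\xi(y)\,h\Big(\frac{2V|y-x|}s\Big),\qquad h(q)=\int_0^1dw\,(1-w)^\kappa\sin wq .\end{gathered}}\tag{24}$$

Both $|h|$ and $|h'|$ are $\lesssim1/(1+q)$. The integral therefore converges in norm, and $\|X_1\|\lesssim\sqrt V$.

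The quantity $X_1$ is a sum of many small, bounded, finitely dependent terms. Scale all biases by a factor $\varepsilon\to0$ and all positions by $1/\varepsilon$. By the central limit theorem for such sums, any finite set of values of $\varepsilon^{-1/2}X$ becomes jointly Gaussian. The limit is obtained by replacing $\xi$ with white noise of intensity $D$. At one point and for $V_1\le V_2$, Parseval's identity gives

$$\overline{X(V_1)X(V_2)}\simeq\frac{\pi\lambda^2D}{2s}\int_0^{V_1}d\omega\,\Big(1-\frac\omega{V_1}\Big)^\kappa\Big(1-\frac\omega{V_2}\Big)^\kappa .\tag{25}$$

Thus $V^\kappa X$ tends to a Riemann–Liouville fractional Brownian motion in the bias, with Hurst index $\kappa+1/2$. This answers questions i) and ii).

## IV. Correlator of the tunnel conductance

The correlator is of order $V$, up to a logarithm, whereas $A$ fluctuates by an amount of order unity. The error in Eq. (24) could therefore contribute. To show that it does not, we estimate how $G$ depends on each cell.

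### A. Dependence on a single cell

Let $\Theta_0=V^{-\delta_0}$, with $\delta_0=1/[6(5+\gamma)]$. Let $N$ be the part of $X-X_1$ that comes from the arc $\Theta\le\Theta_0$ of the semicircle and from the times $|t|\le\Theta_0/V$ in the integral of $e^u-1-u$. Then $\|N\|\lesssim V^{1-\epsilon}$, and

$$\|X-X_1-N\|\lesssim V^{1+\kappa\delta_0/5},\qquad\|\Delta_nN\|\lesssim\frac{V^{1/3}}{1+|n|}.\tag{26}$$

The first bound follows from Eq. (22) and the estimate on the semicircle. For the second, Eq. (15) bounds the contribution of the arc by $\Theta_0^4\min(V,\Theta_0/y_n)^{3/2}$. In the time integral we use

$$|\Delta_n(e^u-1-u)|\le|\Delta_nu|\,(|u|+|\tilde u|)\max(1,|e^u|,|e^{\tilde u}|).$$

Equations (15), (18) and (20) bound the three factors by $\Theta_0^4/(1+|n|)$, $\Theta_0V^{1/2}$ and $\Theta_0^\gamma$. Both contributions are thus $\lesssim\Theta_0^{5+\gamma}V^{1/2}/(1+|n|)$, as claimed.

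Next, the part of $-u(a)$ that is linear in $\xi$ is $\lambda\int dy\,\xi(y)\,2|y|/(a^2+4y^2)$. By Eq. (15), resampling cell $n$ changes the rest of $u(a)$ by $O((1+|n|)^{-3/2})$, and $|\Delta_n\ln A|\lesssim1/(1+|n|)$ in every sample. Introducing the bounded variable $\xi_n=\int dy\,\Delta_n\xi(y)$, we get

$$\Delta_nA=\frac{\lambda A\,\xi_n}{2|n|}+O(|n|^{-3/2}),\qquad n\ne0 .\tag{27}$$

For $B=A(1+X_1+N)$, Eqs. (24), (26) and (27) give

$$\Delta_nB=\Delta_nA-\lambda A\,\xi_nVh(2V|n|)+O\Big(\frac{V^{1/3}}{1+|n|}\Big).\tag{28}$$

An integration by parts shows that $1/q-h(q)=R_\kappa(q)/q$. The two explicit terms therefore combine into $\lambda A\xi_n\mathcal K(n)$, where

$$\mathcal K(y)=\frac{R_\kappa(2Vy)}{2|y|}.$$

### B. Summation over the cells

Let $A$, $B$, $\mathcal K_1$ refer to the point $0$ and the bias $V_1$, and let $A'$, $B'$, $\mathcal K_2$ refer to the point $x\gg1$ and the bias $V_2$. Assume that $q_{1,2}=2V_{1,2}x/s$ stay below a fixed constant, on which the errors may now depend. By Eq. (26), replacing $G/G_0$ by $B$ changes the covariance by $O(x^{-1-\kappa\delta_0/5})$. From here on only the norm with $p=2$ is needed.

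Let $E_n$ be the average conditioned on the cells up to and including $n$, and put $M_n(Z)=E_n\Delta_nZ=E_nZ-E_{n-1}Z$. The orthogonality of martingale differences gives

$$\operatorname{Cov}(B,B')=\sum_n\overline{M_n(B)M_n(B')}.\tag{29}$$

The variables $\mu_n=E_n\xi_n$ are bounded and depend only on cells near $n$. The integral of $\xi$ over a long interval equals the sum of the $\mu_n$ over that interval, plus bounded zero-mean terms that depend only on cells near its ends. Comparing variances gives $\overline{\mu_n^2}=D$.

Let $A_m$ be the average of $A$ conditioned on the cells within a distance $m$ of the tunneling point. The Efron–Stein inequality [15], $\operatorname{Var}Z\le\frac12\sum_n\|\Delta_nZ\|^2$, can be applied to the remaining cells. With Eq. (27) it gives $\|A-A_m\|\lesssim m^{-1/2}$.

Choose $m=x^{1/2}$. For $|n|>m$, the variables $A_{m/2}$ and $\xi_n$ depend on disjoint sets of cells. Hence

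$$M_n(B)=\lambda\,\mathcal K_1(n)\,\mu_n\,E_nA_{m/2}+O\big(x^{-1/4}/|n|\big),\tag{30}$$

and similarly for $B'$.

We also need the correlation of $A$ with distant disorder. In the analogue of Eq. (29) for $A$ and $\xi(y)$, only cells near $y$ contribute. Use Eq. (27) with $A$ replaced by $A_{|y|/2}$, and note that $\sum_n\overline{\mu_nM_n(\xi(y))}=D$. This gives

$$\overline{A\xi(y)}=\frac{\lambda\bar AD}{2|y|}+O(|y|^{-3/2}).$$

Consequently there is a length $x_0$, independent of $x$ and of the biases, such that

$$\int_{-m}^mdy\,\overline{A\xi(y)}=\lambda\bar AD\ln\frac m{x_0}+O(m^{-1/2}).\tag{31}$$

We now split the sum (29) into three parts.

*Cells farther than $m$ from both points.* Equation (30) applies to both factors. The variables $\mu_n$, $E_nA_{m/2}$ and $E_nA'_{m/2}$ are independent, so each cell contributes $\lambda^2\bar A^2D\,\mathcal K_1(n)\mathcal K_2(n-x)$. The errors add up to $O(x^{-5/4}\ln x)$. Replacing the sum by an integral costs $O(x^{-3/2})$.

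*Cells within $m$ of $x$.* Here Eqs. (28) and (30) give

$$M_n(B)=\lambda\mathcal K_1(x)\mu_nA_{m/2}+O(x^{-5/4}),\qquad M_n(B')=M_n(A')+O\Big(\frac{x^{-1/3}}{1+|n-x|}\Big).$$

Also $\|M_n(A')\|\lesssim1/(1+|n-x|)$. Since $\mu_nA_{m/2}$ is itself a martingale difference at step $n$, these cells contribute

$$\lambda\mathcal K_1(x)\,\overline{A_{m/2}A'\Sigma}+O(x^{-5/4}\ln x),\qquad\Sigma=\sum_{|n-x|\le m}\mu_n .$$

Replace $A'$ by $A'_{x/2}$, factor out $\overline{A_{m/2}}=\bar A$ by independence, and restore $A'$. Each replacement changes the average by $O(\sqrt{m/x})=O(x^{-1/4})$. The end terms that distinguish $\Sigma$ from $\int_{x-m}^{x+m}\xi$ are independent of $A'_{m/2}$, so they contribute $O(m^{-1/2})$ to $\overline{A'\Sigma}$. By Eq. (31), this part of the sum is

$$\lambda^2\bar A^2D\,\mathcal K_1(x)\ln(m/x_0)+O(x^{-5/4}\ln x).$$

*Cells within $m$ of the origin.* The same argument applies, with the simplification $E_nA'_{m/2}=\bar A$. It gives the same expression with $\mathcal K_2(x)$.

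Altogether,

$$\frac{\operatorname{Cov}(B,B')}{\lambda^2\bar A^2D}=\int_{|y|,|y-x|>m}dy\,\mathcal K_1(y)\mathcal K_2(y-x)+[\mathcal K_1(x)+\mathcal K_2(x)]\ln\frac m{x_0}+O(x^{-5/4}\ln x).\tag{32}$$

After the substitution $y=xw$, the dependence on $m$ cancels up to $O(m/x^2)$. Since $\overline G=G_0\bar A\,[1+O(\sqrt V)]$, we obtain the main result:

$$\boxed{\frac{\overline{\delta G(0,V_1)\,\delta G(x,V_2)}}{\overline G(V_1)\,\overline G(V_2)}=\frac{\lambda^2D}x\left[\frac{R_\kappa(q_1)+R_\kappa(q_2)}2\,\ln\frac x{x_0}+S_\kappa(q_1,q_2)\right]+O(x^{-1-\delta})}\tag{33}$$

Here $\delta=\kappa/[30(6+\kappa)]$, which we have not tried to optimize, and

$$S_\kappa(q_1,q_2)=\lim_{\rho\to0}\left[\frac14\int_{|w|,|1-w|>\rho}dw\,\frac{R_\kappa(q_1w)\,R_\kappa(q_2(1-w))}{|w|\,|1-w|}+\frac{R_\kappa(q_1)+R_\kappa(q_2)}2\ln\rho\right].\tag{34}$$

The error is uniform for bounded $q_1$ and $q_2$, down to zero bias. The distribution of the disorder enters only through $K$, $s$, $D$ and $x_0$. The cutoff and the tunneling prefactor enter only through $x_0$.

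### C. Limiting cases and comparison with earlier work

At zero bias $R_\kappa(0)=1$ and $S_\kappa(0,0)=0$. The amplitudes therefore have the normalized correlator $(\lambda^2D/x)\ln(x/x_0)$ at large $x$, although the disorder has a finite range. In particular $A$ is not a constant, whatever the local prefactor $\mathcal T$. The relative fluctuation $\delta G/\overline G$ thus stays finite as $V\to0$, and the $\sqrt V$ law holds only for $X$.

At equal biases and fixed $q$, the leading term of Eq. (33) is Eq. (3), which is of order $V\ln(1/V)$. Its dependence on distance is given by

$$\frac{R_\kappa(q)}q=\frac{\Gamma(1+\kappa)}{q^{1+\kappa}}\cos\Big(q-\frac{\pi\kappa}2\Big)+O(q^{-3}),\qquad q\gg1 .\tag{35}$$

The period $\pi s/V$ agrees with Ref. [1]. The envelope and the phase differ from the form $q^{-1-2\kappa}\sin(q-\pi\kappa)$ found there.

The difference has two sources, and both are present at the lowest order in the disorder. First, Ref. [1] omits the time-independent part of the correction to $W$, which produces $A$. Second, the correlator of $X$ itself contains an extra term. For $x\ge0$ and $s=1$, Eq. (24) expresses it through the kernel

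$$\int dy\,\sin(2\omega_1|y|)\sin(2\omega_2|y-x|)=\frac\pi2\,\delta(\omega_1-\omega_2)\cos2\omega_1x+\frac{\omega_1\sin2\omega_2x-\omega_2\sin2\omega_1x}{\omega_1^2-\omega_2^2}.\tag{36}$$

This kernel is integrated over $0<\omega_{1,2}<V$ with the weight $\lambda^2D(1-\omega_1/V)^\kappa(1-\omega_2/V)^\kappa$. The first term reproduces the function $R_{2\kappa+1}$ of Ref. [1]. The second couples plasmons of quite different frequencies. It vanishes at $x=0$, but at $x\sim1/V$ it contributes at the same order in $V$ as the first.

For small variations $\delta n$ of the concentration, $\xi\simeq(1-K^2)\,\delta n/2\bar n$. Equation (25) then gives

$$\overline{X^2}\simeq\frac{\pi(1-K^2)^4}{32(2\kappa+1)K^2}\,\frac Vs\int dy\,\frac{\overline{\delta n(0)\delta n(y)}}{\bar n^2}.$$

This is the variance of Ref. [1] with half its numerical coefficient. The same factor separates the golden-rule formula of that paper, summed over the backscattered wave alone, from the mean free path printed there.

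Reference [1] also noted a factor proportional to $1-K^2$ for which it had no interpretation. This factor is $\lambda=-d\kappa/d\ln K$, the sensitivity of the tunneling exponent to a change of the Luttinger parameter.

Finally, disorder shifts the exponent itself. In the model of Ref. [1] with $V_0>0$, the coefficient $c=\ell/(1+V_0\ell/\pi)$ is a concave function of $\ell=1/v_F$. Jensen's inequality, used twice, gives

$$K^2\le\frac1{1+V_0\bar\ell/\pi}\le\frac1{1+V_0/(\pi\bar v_F)} ,$$

with equality only for a uniform liquid. At a fixed mean concentration, disorder therefore always increases $\kappa$.

## V. Conclusions

At low bias the tunnel conductance of a random Luttinger liquid can be found at any strength of the disorder. Each sample has the exponent (5) and a random amplitude, and the leading correction is the linear functional (24). The correlator at two points and two biases is given by Eq. (33). Its logarithm has a simple origin: the disorder that sets the amplitude at one point also reflects the plasmons emitted at the other.

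The results are proved for the harmonic Hamiltonian (4), in an infinite wire at zero temperature, with bounded disorder of finite range. Electron backscattering is absent from this model, as it is in Ref. [1]. Equation (33) covers distances from many correlation radii up to any fixed number of plasmon wavelengths, and Eq. (35) describes its leading term after the limit $V\to0$ has been taken. We have not treated separations as large as the localization length.
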